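\documentclass{article}
\usepackage[left=3cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{obsv}[teo]{\bf Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Bounded classical solutions for chemotaxis\\ with potential consumption in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann problem for
$$\partial_t u-\Delta u=-\nabla\cdot(u\nabla v),\qquad \partial_t v-\Delta v=-u^sv$$
in a smooth bounded domain of $\mathbb R^N$. Suppose that $s\ge 2/3$ or $0<s\le 2/N$; this includes every $s>0$ if $N\le3$, and every $s\ge1$ in all dimensions. We prove that arbitrary nonnegative data in $L^1\times L^\infty$ generate a global solution which is classical for $t>0$, is bounded uniformly in time away from $t=0$, and converges exponentially to a constant. If $s\ge2$ or $s\le2/N$, boundedness also holds with a bounded matrix-valued sensitivity. In particular, it holds for the planar model with rotational flux and linear consumption, with no smallness assumption.
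\end{abstract}

\section{Introduction}

Many cells steer their motion along the gradient of a substance on which they feed. A crowd of such cells exhausts the signal that attracts it, so one expects the density to remain bounded. In this paper we confirm this for power-type consumption rates.

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded domain with boundary $\Gamma$ and outer normal $\eta$. The cell density $u(t,x)$ and the signal concentration $v(t,x)$ obey
\begin{equation}\tag{P}\label{P}
\left\{\begin{array}{l}
\partial_t u-\Delta u=-\nabla\cdot(u\nabla v),\quad \partial_t v-\Delta v=-u^sv,\\
\partial_\eta u|_\Gamma=\partial_\eta v|_\Gamma=0,\quad u(0)=u^0,\quad v(0)=v^0,
\end{array}\right.
\end{equation}
where $s>0$ and $u^0,v^0\ge0$.

\medskip
Most of the literature concerns $s=1$. Bounded classical solutions exist if $\|v^0\|_{L^\infty}$ is small \cite{Tao}. For large data, weak solutions which eventually become smooth were constructed in convex 3D domains in \cite{TW}, and in smooth domains of any dimension in \cite{LW}. Very recently, Shi, Wang and Yang excluded blow-up for $s=1$, first in $\mathbb R^3$ with Stokes coupling \cite{SWY1} and then in smooth bounded domains of any dimension \cite{SWY2}. The latter is the result closest to ours. It assumes compatible $C^{2+\alpha}$ data and gives bounds on finite time intervals.

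The range $s\ge1$ was introduced by Corr\^ea Vianna Filho and Guill\'en-Gonz\'alez \cite{CG}. They obtained bounded strong solutions in 2D and weak solutions with time-independent estimates in 3D, and left open whether $u$ can blow up in 3D. We know of no large-data boundedness result for $s>1$ and $N\ge3$. Small exponents $s<2/N$ are subcritical with respect to the conserved mass and are within reach of standard methods; compare \cite{LT} for signal production.

\medskip
Models of bacteria swimming near a surface replace the flux $u\nabla v$ by $uS\nabla v$, with a matrix $S$ \cite{XO}. This destroys the energy law on which \cite{TW,LW,SWY1,SWY2,CG} rely. Even for $N=2$ and $s=1$, global boundedness appears to be known only for small $v^0$ \cite{LSWX} or for a parabolic--elliptic simplification \cite{AKL}. For large data there are generalized solutions \cite{W15}.

\medskip
Our contributions are:

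(i) global classical solvability of \eqref{P} for the whole range $s\ge1$ of \cite{CG} in every dimension, and for all $s>0$ if $N\le3$;

(ii) an $L^\infty$ bound for $t\ge\tau>0$ which is uniform in time and involves the data only through $\|u^0\|_{L^1}$ and $\|v^0\|_{L^\infty}$;

(iii) the same bound for matrix-valued sensitivities if $s\ge2$ or $s\le2/N$.

\medskip
Several ingredients come from earlier work. The energy law in Subsection \ref{ss:energy} goes back to \cite{DLM,W12,TW} for $s=1$ and to \cite{CG} for $s>1$; it is localized at the boundary in \cite{SWY2}. The fact that the consumption has a bounded heat potential, and is therefore weak at most scales in the past of any point, is central in \cite{SWY1,SWY2}. We use it in Lemma \ref{l:sub}. Our argument differs from theirs in that the passage from a scale-invariant bound to boundedness uses no energy law. It rests on an exponential test function of Hopf--Cole type (Lemma \ref{l:weight}) and on an induction over the size of the heat potential (Lemma \ref{l:ratio}). That induction is in the spirit of the extrapolation of Carleson measures \cite{HL}.

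\section{Main results}

Throughout, $\Omega$ is bounded, connected and of class $C^{2+\alpha}$ for some $\alpha\in(0,1)$. It need not be convex. We put $u^*=|\Omega|^{-1}\int_\Omega u^0$. Nonnegative data are called \emph{regular} if $u^0\in L^\infty(\Omega)$, $v^0\in W^{1,\infty}(\Omega)$ and, in case $s<1$, $\operatorname{ess\,inf}u^0>0$.

\begin{teo}[\bf Bounded classical solutions]\label{t:main}
Let $N\ge1$, and let $s\ge2/3$ or $0<s\le2/N$. Let $u^0\in L^1(\Omega)\setminus\{0\}$ and $v^0\in L^\infty(\Omega)$ be nonnegative, with $\|u^0\|_{L^1}+\|v^0\|_{L^\infty}\le M$. Then \eqref{P} has a nonnegative solution
$$u,v\in C([0,\infty);L^1(\Omega))\cap C^{1,2}((0,\infty)\times\overline\Omega)$$
with $\int_\Omega u(t)=\int_\Omega u^0$, $v\le\|v^0\|_{L^\infty}$, and the following properties.
\begin{enumerate}
\item[(a)] For every $\tau>0$,
$$\sup_{t\ge\tau}\big(\|u(t)\|_{L^\infty}+\|\nabla v(t)\|_{L^\infty}\big)\le C(\Omega,s,M,\tau).$$
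\item[(b)] $\|u(t)-u^*\|_{L^\infty}+\|v(t)\|_{W^{1,\infty}}$ tends to zero exponentially as $t\to\infty$.
\item[(c)] If the data are regular, then $u$ and $\nabla v$ are bounded in $(0,\infty)\times\Omega$. The solution is then unique among those for which $u$, $v$ and $\nabla v$ are bounded on bounded time intervals.
\end{enumerate}
\end{teo}

For the second result, let $S:\Omega\times[0,\infty)^2\to\mathbb R^{N\times N}$ be measurable, with operator norm at most $\chi$, and locally Lipschitz in $(u,v)$ uniformly in $x$. Consider
\begin{equation}\tag{P$_S$}\label{PS}
\left\{\begin{array}{l}
\partial_t u-\Delta u=-\nabla\cdot(uS(x,u,v)\nabla v),\quad \partial_t v-\Delta v=-u^sv,\\
(\nabla u-uS\nabla v)\cdot\eta|_\Gamma=\partial_\eta v|_\Gamma=0,\quad u(0)=u^0,\quad v(0)=v^0.
\end{array}\right.
\end{equation}

\begin{teo}[\bf Matrix-valued sensitivities]\label{t:tensor}
Let $N\ge1$, and let $s\ge2$ or $0<s\le2/N$. For data as in Theorem \ref{t:main}, problem \eqref{PS} has a nonnegative solution $u,v\in C([0,\infty);L^1(\Omega))$. The functions $u$, $v$, $\nabla v$ are continuous in $(0,\infty)\times\overline\Omega$, and the equations hold weakly for $t>0$. Properties (a), (b) and (c) hold, with constants depending also on $\chi$.
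\end{teo}

\begin{obsv}
Theorem \ref{t:main} admits all the exponents and data of the 3D theorem of \cite{CG}, and all $C^{2,1}$ domains, the class for which the hypotheses on $\Omega$ are verified there. We do not claim uniqueness for data which are not regular.
\end{obsv}

\begin{obsv}
We do not settle \eqref{P} for $N\ge4$ and $2/N<s<2/3$, nor \eqref{PS} for $2/N<s<2$. The restrictions on $s$ enter only through the local mass bound \eqref{crit}; all other steps work for every $s>0$ and every $S$.
\end{obsv}

Section \ref{s:frame} fixes notation, and Section \ref{s:reg} collects estimates for solutions with regular data. In Section \ref{s:crit} we prove the local mass bound, and in Section \ref{s:bound} we deduce an $L^\infty$ bound from it. Both theorems are proved in Section \ref{s:proof}.

\section{Functional Framework}\label{s:frame}

Let $P_t$ be the Neumann heat semigroup. Its kernel $G(t,x,y)$ is symmetric, has unit mass, and for $0<t\le2$ satisfies
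\begin{equation}\label{gauss}
G+\sqrt t\,|\nabla_xG|\le Ct^{-N/2}e^{-|x-y|^2/(Ct)},\qquad G\ge C^{-1}t^{-N/2}e^{-C|x-y|^2/t};
\end{equation}
see \cite{EI,GS}. Moreover, $\|\Delta P_tf\|_{L^\infty}\le Ct^{-1}\|f\|_{L^\infty}$ for such $t$ \cite{Lun}. We use the linear H\"older, $L^p$ and Schauder estimates of \cite{LSU} in their standard form.

For $z=(t,x)$ and $z'=(t',x')$ in $(0,\infty)\times\Omega$, put
$$d(z,z')=\max\{|t-t'|^{1/2},|x-x'|\},\quad Q_r(z)=\{z':d(z,z')<r\},\quad B_r(x)=\{y\in\Omega:|x-y|<r\}.$$
Thus cylinders extend both into the past and into the future. For $r\le1$, $|B_r(x)|$ is comparable to $r^N$. We call $Q_r(z)$ \emph{admissible} if $r\le1$ and $r^2<t$. For a function $f\ge0$ we write $f(E)=\int_Ef$.

Let $\G(z,z')=G(t-t',x,x')$ if $t'<t$, and $\G(z,z')=0$ otherwise. By \eqref{gauss},
\begin{equation}\label{ker}
\G(z,z')\le Cd(z,z')^{-N},\qquad |\nabla_x\G|+|\nabla_{x'}\G|\le Cd(z,z')^{-N-1}\qquad(t-t'\le2).
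\end{equation}
For bounded $f$ vanishing for large $t$, define
$$\G f(z)=\int\G(z,z')f(z')\,dz',\qquad \G^*f(z)=\int\G(z',z)f(z')\,dz'.$$
These are strong solutions of $(\partial_t-\Delta)\G f=f$ and $-(\partial_t+\Delta)\G^*f=f$ with Neumann conditions, and $\int g\,\G^*f=\int f\,\G g$.

\begin{lema}\label{l:cut}
If $Q_{2r}(z)$ is admissible, there is $\zeta\in C^{1,2}$ with $\one_{Q_r(z)}\le\zeta\le\one_{Q_{2r}(z)}$, $\partial_\eta\zeta|_\Gamma=0$ and $|\partial_t\zeta|+|\Delta\zeta|+|\nabla\zeta|^2\le Cr^{-2}$.
\end{lema}
\begin{proof}
Let $h=P_{cr^2}\one_{B_{3r/2}(x)}$. For a small fixed $c$, \eqref{gauss} gives $h\ge3/4$ in $B_r(x)$ and $h\le1/4$ outside $B_{2r}(x)$. Also $|\nabla h|^2+|\Delta h|\le Cr^{-2}$. Compose $h$ with a smooth step function and multiply by a cutoff in time.
\end{proof}

\section{The Problem with Regular Data}\label{s:reg}

\subsection{Local existence and uniqueness}

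We regard \eqref{P} as the case $S=I$, $\chi=1$ of \eqref{PS}, and write
$$b=S\nabla v,\qquad \mu=u^sv,\qquad \nu=\mu+|b|^2,\qquad \sigma=2/s.$$
A \emph{bounded solution} on $[0,T]$ is a nonnegative weak solution with $u$, $v$, $\nabla v$ bounded. Equivalently, it satisfies
\begin{equation}\label{duh}
u(z)=P_tu^0(x)+\int\nabla_{x'}\G(z,z')\cdot(ub)(z')\,dz',\qquad v(z)=P_tv^0(x)-\G\mu(z).
\end{equation}
The same formulas hold starting from any later time.

\begin{lema}\label{l:local}
For regular data there is a maximal $T_{\max}\in(0,\infty]$ such that a unique bounded solution exists on $[0,T]$ for all $T<T_{\max}$. It conserves $\int_\Omega u$ and satisfies $v\le\|v^0\|_{L^\infty}$. If $u$ is bounded on $[0,T_{\max})$, then $T_{\max}=\infty$. For $t>0$, the functions $u,v,\nabla v$ are continuous, and $v>0$ unless $v^0=0$. If $S=I$, the solution is classical for $t>0$, and $u>0$ unless $u^0=0$.
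\end{lema}
\begin{proof}
By \eqref{gauss}, $P_t$ is bounded on $W^{1,\infty}$. The integral terms in \eqref{duh}, and the gradient of the second one, are at most $C\sqrt t$ times the supremum of $|ub|$ or $\mu$. Hence, for short times, the contraction principle applies in a ball around $(P_tu^0,P_tv^0)$ in $L^\infty(0,T;L^\infty\times W^{1,\infty})$. Here $S$ and $u^s$ are evaluated at positive parts, and for $s<1$ the ball is so small that $u\ge\frac12\operatorname{ess\,inf}u^0$. The signs, the bound on $v$ and the conservation of mass follow by viewing each equation as a linear one with bounded coefficients.

If $u$ is bounded up to a finite $T_{\max}$, so are $\nabla v$ and $b$. Over time steps of a fixed small length, the linear equation with drift $b$ maps the constant $1$ to a function $\ge1/2$. By comparison, a positive lower bound on $u$ persists, and the solution can be continued.

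Finally, $u$, $v$ and $\nabla v$ are H\"older continuous for $t>0$. If $S=I$, Schauder theory applies first to $v$ and then to $u$. Positivity follows from the strong maximum principle.
\end{proof}

Until the end of Section \ref{s:bound} we fix regular data with $\|u^0\|_{L^1}+\|v^0\|_{L^\infty}\le M$, a number $\tau\in(0,1]$ and a time $T<T_{\max}$. \emph{For $t>T$ we set $b=0$ and $\mu=0$, and continue $u$ and $v$ by the heat flow.} Then \eqref{duh} and
$$|b|\le\chi|\nabla v|,\qquad 0\le\mu\le Mu^s$$
hold for all $t>0$. Constants $C,c>0$ depend only on $\Omega,s,\chi,M,\tau$, and never on $T$.

If $\psi,\partial_t\psi,\nabla\psi,D^2\psi\in L^2$ and $\partial_\eta\psi|_\Gamma=0$, the weak formulation gives
\begin{equation}\label{dual}
\int_\Omega u\psi\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega u\,\mathcal L\psi,\qquad \mathcal L=\partial_t+\Delta+b\cdot\nabla.
\end{equation}
We measure the local mass and flux by
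$$m(z,r)=\sup_{|t'-t|<r^2}\int_{B_r(x)}u(t'),\qquad U(z,r)=\int_{Q_r(z)}u,\qquad F(z,r)=\int_{Q_r(z)}u|b|.$$

\subsection{Estimates for the signal}

\begin{lema}\label{l:pot}
We have $\G\mu\le M$, $\G\nu\le C$, $\int_0^\infty\!\int_\Omega\nu\le C$, and $\nu(Q_r(z))\le Cr^N$ for all $z$ and $r>0$.
\end{lema}
\begin{proof}
The first bound follows from \eqref{duh} and $v\ge0$. The second follows in the same way from $(\partial_t-\Delta)(v+\chi^2v^2/2)\le-\nu$. Integrating it over $\Omega$ at time $T$ gives the third, and hence the last for $r>1/2$. For $r\le1/2$, evaluate $\G\nu$ at $(t+2r^2,x)$: the kernel is at least $cr^{-N}$ on $Q_r(z)$.
\end{proof}

From now on let
$$\kappa=\frac{s}{2(s+1)}\in(0,\tfrac12),\qquad \gamma=\frac{\kappa}{2(N+\kappa)}.$$

\begin{lema}\label{l:grad}
Let $Q_R(z)$ be admissible and $0\le\rho\le R$. If $\mu(Q_r(z))\le r^N(r/R)^\kappa$ for $\rho\le r\le R$, then $\nu(Q_r(z))\le Cr^N(r/R)^\kappa$ for all $r\ge\rho$.
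\end{lema}
\begin{proof}
For $r\ge R/2$ this follows from Lemma \ref{l:pot}. In particular, $\mu(Q_r)\le Cr^N(r/R)^\kappa$ for all $r\ge\rho$. Now let $\rho\le r<R/2$ with $r>0$, and put $t_0=t-R^2$. For $t'>t_0$ write $v=P_{t'-t_0}v(t_0)-w_1-w_2$, where
$$w_1=\G(\mu\one_{Q_{2r}}),\qquad w_2=\G(\mu\one_{\{t'>t_0\}\setminus Q_{2r}}).$$
On $Q_r$ the gradient of the first term is at most $C/R$, and by \eqref{ker}
$$|\nabla w_2|\le C\sum_{j\ge1}(2^jr)^{-N-1}\mu(Q_{2^{j+1}r})\le Cr^{-1}(r/R)^\kappa .$$
Since $0\le w_1\le M$, testing its equation by $w_1$ gives $\iint|\nabla w_1|^2\le M\mu(Q_{2r})$. These three bounds prove the claim.
\end{proof}

\subsection{Estimates for the density}

\begin{lema}\label{l:trans}
If $Q_r(z)$ is admissible and $0<\theta\le1/4$, then
$$m(z,\theta r)\le C\theta^Nm(z,r)+C(\theta r)^{-1}F(z,r),$$
with $C$ independent of $\theta$.
\end{lema}
\begin{proof}
Let $|t_1-t|<\theta^2r^2$, and let $\zeta$ be the cutoff of Lemma \ref{l:cut} for $Q_{r/2}(z)\subset Q_r(z)$. Use \eqref{dual} on $(0,t_1)$ with
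$$\psi(t',y)=(\theta r)^N\zeta(t',y)\,G(t_1+\theta^2r^2-t',x,y).$$
By \eqref{gauss}, $\psi(t_1,\cdot)\ge c$ on $B_{\theta r}(x)$ and $|\nabla\psi|\le C/(\theta r)$. For $t'\le t_1$, the derivatives of $\zeta$ vanish within distance $r/2$ of the pole. Hence \eqref{ker} gives $|(\partial_{t'}+\Delta)\psi|\le C\theta^Nr^{-2}\one_{Q_r(z)}$.
\end{proof}

\begin{lema}[\bf Weighted estimate]\label{l:weight}
Let $Q_{2r}(z)$ be admissible. Let $V$ be bounded, with $V\ge|b|^2$ in $Q_{2r}(z)$ and $V=0$ outside. Then
$$\int_{Q_r(z)}uVe^{-\G^*V}\le Cr^{-2}U(z,2r).$$
\end{lema}
\begin{proof}
Let $W=\G^*V\ge0$ and take $\zeta$ from Lemma \ref{l:cut}. Then
$$e^{W}\mathcal L(\zeta^2e^{-W})=\zeta^2\big(V+|\nabla W|^2-b\cdot\nabla W\big)+2\zeta\nabla\zeta\cdot(b-2\nabla W)+(\partial_t+\Delta)\zeta^2.$$
The first bracket is at least $\frac12V+\frac12|\nabla W|^2$ in $Q_{2r}(z)$. The middle term is at least $-\frac14\zeta^2|b|^2-\frac12\zeta^2|\nabla W|^2-12|\nabla\zeta|^2$. Therefore
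$$\mathcal L(\zeta^2e^{-W})\ge\tfrac14\zeta^2Ve^{-W}-Cr^{-2}\one_{Q_{2r}(z)}.$$
By \eqref{dual}, the integral of $u\,\mathcal L(\zeta^2e^{-W})$ over all times vanishes.
\end{proof}

The next lemma shows that the weight does not wipe out the left-hand side when there is consumption.

\begin{lema}\label{l:low}
Suppose that $Q=Q_r(z)$ satisfies $\mu(Q)\ge\eps r^N$, where $\eps>0$.
\begin{enumerate}
\item If $W\ge0$ and $\int_Q\mu W\le\Lambda\mu(Q)$ with $\Lambda>0$, then $\int_Qu\mu e^{-W}\ge ce^{-2\Lambda}\eps^{1+1/s}r^{N-\sigma}$.
\item If $Q_{2r}(z)$ is admissible, then $U(z,2r)\ge c(\eps)\,r^{N+2-\sigma}$, with $c(\eps)>0$.
\end{enumerate}
\end{lema}
\begin{proof}
By Chebyshev's inequality, $E=Q\cap\{W\le2\Lambda\}$ satisfies $\mu(E)\ge\mu(Q)/2$. Since $u\ge(\mu/M)^{1/s}$, H\"older's inequality gives
$$\int_Eu\mu\ge c\,\mu(E)^{1+1/s}|Q|^{-1/s}\ge c\,\eps^{1+1/s}r^{N-\sigma}.$$
This proves 1. For 2, take $W=\G^*(\nu\one_{Q_{2r}})$. By Lemma \ref{l:pot},
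$$\int_Q\mu W\le\int_{Q_{2r}}\nu\,\G\mu\le Cr^N\le C\eps^{-1}\mu(Q).$$
Now combine 1 with Lemma \ref{l:weight}.
\end{proof}

\section{A Scale-Invariant Bound on the Local Mass}\label{s:crit}

In this section and the next we assume that
\begin{equation}\label{range}
s\le2/N,\qquad\text{or}\qquad s\ge2,\qquad\text{or}\qquad S=I\ \text{ and }\ 2/3\le s<2 .
\end{equation}

\begin{lema}\label{l:crit}
For all $t\ge\tau$, $x\in\Omega$ and $0<r\le1$,
\begin{equation}\label{crit}
\int_{B_r(x)}u(t)\le Cr^{N-\sigma}.
\end{equation}
\end{lema}

If $s\le2/N$, then $\sigma\ge N$ and \eqref{crit} follows from conservation of mass. In the other two cases put $a(z,r)=r^{\sigma-N}m(z,r)$. We shall find $\vartheta=\vartheta(s,N)\in(0,1)$ such that
\begin{equation}\label{flux}
r^{\sigma-N-1}F(z,r)\le C\big(1+a(z,8r)\big)^\vartheta\qquad\text{whenever $Q_{8r}(z)$ is admissible.}
\end{equation}

This implies \eqref{crit}. Indeed, fix $\theta$ small. Lemma \ref{l:trans}, \eqref{flux} and Young's inequality give
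$$a(z,\theta r)\le C\theta^\sigma a(z,8r)+C_\theta\big(1+a(z,8r)\big)^\vartheta\le\tfrac12a(z,8r)+C.$$
We iterate from $8r=\sqrt\tau/2$, where $a$ is controlled by the total mass. Intermediate radii are covered because $m(z,\cdot)$ is monotone.

To prove \eqref{flux} we may assume $u^0\ne0$ and $v^0\ne0$, since otherwise $F=0$. We pass to the functions $r^\sigma u$, $v$, $rb$, $r^2\mu$, evaluated at $(t+r^2t',x+ry)$. This preserves the equations and the estimates of Section \ref{s:reg}. As $r\le1$, the dilated domains have uniformly bounded curvature and uniform Sobolev and trace constants. So we may take $r=1$, omit the centre, and write $a=a(z,8)$. We must show $\int_{Q_1}u|b|\le C(1+a)^\vartheta$. Let $\zeta$ be the cutoff for $Q_1\subset Q_2$.

\subsection{The flux estimate for $s\ge2$}

The bounded function $\Phi=v\log(v/M)-v$ satisfies $(\partial_t-\Delta)\Phi=\mu\log(M/v)-|\nabla v|^2/v$. Testing by $\zeta$ gives
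$$\int_{Q_1}\frac{|\nabla v|^2}{v}\le C+\int_{Q_2}\mu\log\frac Mv .$$
Let $W=\G^*(\nu\one_{Q_4})$. Wherever $\mu>0$,
$$\mu\log\frac Mv=\mu\log\frac M\mu+s\mu\log u\le M+s\mu W+s\,u\mu e^{-W}.$$
We have $\int\mu W\le M\nu(Q_4)\le C$, and $\int_{Q_2}u\mu e^{-W}\le Ca$ by Lemma \ref{l:weight}. Since $u^2v\le v+\mu$ for $t\le T$,
$$\int_{Q_1}u|b|\le\chi\Big(\int_{Q_1}(v+\mu)\Big)^{1/2}\Big(\int_{Q_1}\frac{|\nabla v|^2}v\Big)^{1/2}\le C(1+a)^{1/2}.$$

\subsection{The local energy inequality for $S=I$}\label{ss:energy}

In the rest of this section, $\iint$ denotes integration over $Q_2\cap\{t<T\}$, where the solution is classical and positive. Put
$$w=\log v,\qquad J=\frac{|\nabla v|^2}{2v},\qquad g(u)=\begin{cases}u^s/(s-1),&s\ne1,\\ u\log u,&s=1.\end{cases}$$
Then $g''=su^{s-2}$ and $ug'-g=u^s$. Direct differentiation gives
\begin{align*}
(\partial_t-\Delta)g(u)&=-\tfrac4s|\nabla u^{s/2}|^2-\nabla\cdot(g\nabla v)-u^s\Delta v,\\
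(\partial_t-\Delta)J&=-v|D^2w|^2-u^sJ-\nabla u^s\cdot\nabla v.
\end{align*}
Adding these,
\begin{equation}\label{energy}
(\partial_t-\Delta)(g+J)+\nabla\cdot\big((g+u^s)\nabla v\big)+\tfrac4s|\nabla u^{s/2}|^2+v|D^2w|^2+u^sJ=0 .
\end{equation}
The solution is smooth in the interior, and the fluxes in \eqref{energy} are continuous up to $\Gamma$. So we may integrate by parts.

For an integer $k\ge4$, to be fixed in terms of $s$ and $N$, let
$$\mathcal D=\iint\zeta^k\big(|\nabla u^{s/2}|^2+u^sJ+v|D^2w|^2+v|\nabla w|^4\big)<\infty.$$
As in \cite[Lemma 3.3]{W12}, the identity $\int\zeta^kv|\nabla w|^4=-\int v\,\nabla\cdot(\zeta^k|\nabla w|^2\nabla w)$ and Young's inequality give
\begin{equation}\label{quartic}
\iint\zeta^kv|\nabla w|^4\le C\iint\zeta^kv|D^2w|^2+C.
\end{equation}

Test \eqref{energy} by $\zeta^k$. The only term on $\Gamma$ is $\int_\Gamma\zeta^k\partial_\eta J$. The Neumann condition implies $\partial_\eta|\nabla v|^2\le C|\nabla v|^2$ on $\Gamma$, with $C$ determined by the curvature \cite[Lemma 4.2]{MS}. By the $W^{1,1}$ trace inequality,
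$$\int_\Gamma\zeta^k\partial_\eta J\le C\int_\Gamma\zeta^kJ\le C\int_\Omega v\big(\zeta^{k-1}|\nabla w|^2+\zeta^k|\nabla w||D^2w|+\zeta^k|\nabla w|^3\big).$$
Also $J|(\partial_t+\Delta)\zeta^k|\le C\zeta^{k-2}v|\nabla w|^2$. By Young's inequality, these terms contribute at most $\eps\mathcal D+C_\eps$, for any $\eps>0$. With $h(u)=(|g|+u^s)^2u^{-s}\ge|g|$, the remaining cutoff terms satisfy
$$|g||(\partial_t+\Delta)\zeta^k|+(|g|+u^s)|\nabla v||\nabla\zeta^k|\le\eps\zeta^ku^sJ+C_\eps\zeta^{k-2}h(u).$$
Using \eqref{quartic} and taking $\eps$ small, we obtain
\begin{equation}\label{D}
\mathcal D\le C+C\iint\zeta^{k-2}h(u)+C\int_\Omega\zeta^k\max\{-g(u),0\}\Big|_{t=T}.
\end{equation}

\subsection{The flux estimate for $S=I$ and $1\le s<2$}

Here $g\ge-1$, and $h(u)\le C_p(1+u^p)$ for every $p>s$. Put
$$\lambda=1+\frac1N,\qquad\omega=\frac{p-1}{s\lambda-1},\qquad q=\frac{1-\omega}{1-\lambda\omega}.$$
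At $p=s$ one has $\lambda\omega<1$ and $q=s$. So we can fix $p>s$ with $\lambda\omega<1$ and $q<2$, and then $k\ge4$ with $k\lambda\omega\le k-2$.

At a fixed time, let $X=\int\zeta^{k-2}u^p$ and $Y=\int\zeta^k|\nabla u^{s/2}|^2$. Since $p=1-\omega+s\lambda\omega$, H\"older's inequality and the embedding $H^1\subset L^{2\lambda}$ give
$$X\le a^{1-\omega}\|\zeta^{k/2}u^{s/2}\|_{L^{2\lambda}}^{2\lambda\omega}\le Ca^{1-\omega}(Y+X+1)^{\lambda\omega}.$$
Hence $X\le\eps Y+C_\eps(1+a)^q$, and \eqref{D} yields $\mathcal D\le C(1+a)^q$. As $0<2-s\le s$, we have $u^{2-s}v\le v+\mu$. Therefore
$$\int_{Q_1}u|b|\le\Big(\iint\zeta^ku^sJ\Big)^{1/2}\Big(2\iint u^{2-s}v\Big)^{1/2}\le C(1+a)^{q/2}.$$

\subsection{The flux estimate for $S=I$ and $2/3\le s<1$}

Take $k=4$. Now $h(u)+|g(u)|\le Cu^s$, so \eqref{D} and H\"older's inequality give $\mathcal D\le C(1+a)^s$. The function $\mu=u^sv$ satisfies
$$(\partial_t-\Delta)\mu+u^{2s}v=s(1-s)vu^{s-2}|\nabla u|^2-(2+v)\nabla u^s\cdot\nabla v-su^sv\Delta v .$$
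Since $\Delta v=v(\Delta w+|\nabla w|^2)$, the right-hand side is at most
$$\tfrac12u^{2s}v+C\big(|\nabla u^{s/2}|^2+u^sJ+v|D^2w|^2+v|\nabla w|^4\big).$$
Testing by $\zeta^k$ and using $\mu(Q_2)\le C$, we find $\iint\zeta^ku^{2s}v\le C(1+\mathcal D)$. Finally, $2s\ge4/3$ implies
$$u|\nabla v|=uv|\nabla w|\le u^{4/3}v+v|\nabla w|^4\le v+u^{2s}v+v|\nabla w|^4 .$$
Thus $\int_{Q_1}u|b|\le C(1+a)^s$. This completes the proof of \eqref{flux} and of Lemma \ref{l:crit}.

\section{From the Mass Bound to Boundedness}\label{s:bound}

We now prove the a priori estimate. From Section \ref{s:crit} we use only \eqref{crit}.

\begin{teo}\label{t:apriori}
Under \eqref{range}, the solution of Lemma \ref{l:local} satisfies $\|u(t)\|_{L^\infty}+\|\nabla v(t)\|_{L^\infty}\le C$ for $4\tau\le t<T_{\max}$.
\end{teo}

\subsection{Cylinders with little consumption}

\begin{lema}\label{l:key}
Let $Q_{4r}(z)$ be admissible. Suppose that $F(z',\rho)\le K\rho^{N+1-\sigma}$ for all $z'\in Q_r(z)$ and $\rho\le r/2$. Suppose also that
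$$\mu(Q_{4r}(z))\le\eps r^N,\qquad \nu(Q_{4r}(z))\le\delta r^N,$$
where $\delta>0$ and $0<\eps\le\eps_0:=10^{-N-1}$. Then, with $C$ independent of $K$, $\eps$ and $\delta$,
$$F(z,r)\le C(\delta^\gamma+K\eps^\gamma)\,r^{-1}U(z,4r).$$
\end{lema}
\begin{proof}
For $z'\in Q_r(z)$ define the stopping radius
$$\rho(z')=\max\big\{\rho\in[0,r]:\ \mu(Q_\rho(z'))\ge\rho^N(\rho/r)^\kappa\big\}.$$
Then $\rho(z')\le\eps^{1/(N+\kappa)}r\le r/10$. By continuity, the defining inequality is an equality at $\rho(z')$. Lemma \ref{l:grad} gives
\begin{equation}\label{stop}
\nu(Q_\rho(z'))\le C\rho^N(\rho/r)^\kappa\qquad\text{for all }\rho\ge\rho(z').
\end{equation}
Let $W=\G^*(\nu\one_{Q_{4r}(z)})$ and $E=\{z'\in Q_r(z):\rho(z')=0\}$.

\medskip\noindent{\bf STEP 1: the flux in $E$.}
For $z'\in E$, split the integral defining $W(z')$ into dyadic annuli around $z'$. By \eqref{ker}, \eqref{stop} and the hypothesis on $\nu$,
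$$W(z')\le C\sum_{j\ge0}\min\{2^{-j\kappa},2^{jN}\delta\}\le C\lambda,\qquad\lambda:=\min\{1,\delta^{2\gamma}\}.$$
Lemma \ref{l:weight} with $V=\lambda^{-1}\nu\one_{Q_{4r}(z)}$ gives $\int_Eu|b|^2\le C\lambda r^{-2}U(z,4r)$. By the Cauchy--Schwarz inequality,
$$\int_Eu|b|\le C\delta^\gamma r^{-1}U(z,4r).$$

\noindent{\bf STEP 2: the flux outside $E$.}
By Vitali's covering lemma, there are disjoint cylinders $Q^i=Q_{\rho_i}(z_i)\subset Q_{2r}(z)$, with $z_i\in Q_r(z)$ and $\rho_i=\rho(z_i)>0$, such that the $Q_{5\rho_i}(z_i)$ cover $Q_r(z)\setminus E$.

Write $W=W_i+W_i'$, where $W_i=\G^*(\nu\one_{Q_{2\rho_i}(z_i)})$. On $Q^i$, \eqref{ker} and \eqref{stop} give
$$W_i'\le C\sum_{j\ge1,\ 2^j\rho_i\le5r}(2^j\rho_i/r)^\kappa\le C.$$
For $W_i$ we use duality, $\G\mu\le M$ and \eqref{stop}:
$$\int_{Q^i}\mu W_i\le M\nu(Q_{2\rho_i}(z_i))\le C\rho_i^N(\rho_i/r)^\kappa=C\mu(Q^i).$$
So $\int_{Q^i}\mu W\le C\mu(Q^i)$. As $\kappa(1+1/s)=1/2$, Lemma \ref{l:low}.1 yields
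$$\int_{Q^i}u\mu e^{-W}\ge c\,(\rho_i/r)^{1/2}\rho_i^{N-\sigma}.$$
Summing over $i$ and applying Lemma \ref{l:weight} with $V=\nu\one_{Q_{4r}(z)}$, we get
$$\sum_i(\rho_i/r)^{1/2}\rho_i^{N-\sigma}\le Cr^{-2}U(z,4r).$$
Since $5\rho_i\le r/2$ and $(\rho_i/r)^{1/2}\le\eps^\gamma$, we conclude that
\[\int_{Q_r(z)\setminus E}u|b|\le CK\sum_i\rho_i^{N+1-\sigma}\le CK\eps^\gamma r^{-1}U(z,4r).\qedhere\]
\end{proof}

\subsection{The flux is controlled by the mass at every scale}

\begin{lema}\label{l:ratio}
If $Q_{8r}(z)$ is admissible and contained in $\{t>\tau\}$, then $F(z,r)\le Cr^{-1}U(z,8r)$.
\end{lema}
\begin{proof}
Define the \emph{level} of a cylinder $Q$ as $\sup_Q\G(\mu\one_Q)$. It lies in $[0,M]$ and is monotone under inclusion. Let $\mathcal C_\ell$ be the set of pairs $(z,r)$ as in the statement for which $Q_{8r}(z)$ has level at most $\ell$. Let $K_\ell\ge0$ be the least constant such that
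$$F(z,r)\le K_\ell\,r^{-1}U(z,8r)\qquad\text{for all }(z,r)\in\mathcal C_\ell .$$
Then $K_\ell\le\|b\|_{L^\infty}<\infty$, and $K_\ell=0$ for $\ell<0$. We shall find $h>0$ and $C$, independent of $\ell$ and $T$, with
\begin{equation}\label{rec}
K_\ell\le\tfrac12K_\ell+C(1+K_{\ell-h}).
\end{equation}
At most $M/h+1$ applications of \eqref{rec} then give $K_M\le C$, which is the claim.

\medskip\noindent{\bf STEP 1: little consumption.}
Let $(z,r)\in\mathcal C_\ell$. If $z'\in Q_r(z)$ and $\rho\le r/2$, then $(z',\rho)\in\mathcal C_\ell$, so \eqref{crit} gives $F(z',\rho)\le CK_\ell\rho^{N+1-\sigma}$. Thus Lemma \ref{l:key} applies with $K=CK_\ell$ and, by Lemma \ref{l:pot}, with $\delta=C$. For every $(z,r)\in\mathcal C_\ell$ and $\eps\le\eps_0$ we obtain
\begin{equation}\label{small}
\mu(Q_{4r}(z))\le\eps r^N\quad\Longrightarrow\quad F(z,r)\le C_0(1+K_\ell\eps^\gamma)\,r^{-1}U(z,8r).
\end{equation}
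Fix $\eps_1\le\eps_0$ with $C_0\eps_1^\gamma\le1/2$. By \eqref{small}, it remains to consider $(z,r)\in\mathcal C_\ell$ with $\mu(Q_{4r}(z))>\eps_1r^N$. For these, Lemma \ref{l:low}.2 gives
\begin{equation}\label{heavy}
r^{N+2-\sigma}\le C\,U(z,8r).
\end{equation}

\noindent{\bf STEP 2: subdivision.}
Let $L\ge8$ and $\eps_2\le\eps_0$ be chosen below, and put $\rho=r/L$. Take a maximal $\rho$-separated set of points $z_i=(t_i,x_i)$ in $Q_r(z)$. The cylinders $Q_\rho(z_i)$ cover $Q_r(z)$. The cylinders $Q_{8\rho}(z_i)$ lie in $Q_{2r}(z)$, and their overlap is bounded independently of $L$.

Call $i$ \emph{active} if $\mu(Q_{4\rho}(z_i))>\eps_2\rho^N$. If there are active indices, let $z_*=(t_*,x_*)$ be an active point with least time. We bound $\sum_iF(z_i,\rho)$ in three groups.

\emph{Inactive indices.} By \eqref{small}, they contribute at most $CL(1+K_\ell\eps_2^\gamma)r^{-1}U(z,8r)$.

\emph{Active indices with $t_i\le t_*+81\rho^2$.} Their cylinders $Q_{8\rho}(z_i)$ lie in a single time slab of length $209\rho^2$. By the definition of $K_\ell$, \eqref{crit} and \eqref{heavy}, they contribute at most
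$$CK_\ell\,\rho^{-1}\rho^2r^{N-\sigma}\le CL^{-1}K_\ell\,r^{-1}U(z,8r).$$

\emph{Active indices with $t_i>t_*+81\rho^2$.} If $z'\in Q_{8\rho}(z_i)$ and $z''\in Q_{4\rho}(z_*)$, then $\rho^2\le t'-t''\le8r^2$ and $|x'-x''|\le4r$. Hence $\G(z',z'')\ge c_Lr^{-N}$, and
$$\G(\mu\one_{Q_{4\rho}(z_*)})(z')\ge h:=c_LL^{-N}\eps_2 .$$
The cylinders $Q_{8\rho}(z_i)$ and $Q_{4\rho}(z_*)$ are disjoint subsets of $Q_{8r}(z)$. So $Q_{8\rho}(z_i)$ has level at most $\ell-h$, and this group contributes at most $CLK_{\ell-h}\,r^{-1}U(z,8r)$.

Altogether, with $C_1$ independent of $L$ and $\eps_2$,
$$F(z,r)\le C_1\big[L+(L^{-1}+L\eps_2^\gamma)K_\ell+LK_{\ell-h}\big]r^{-1}U(z,8r).$$
Choose first $L\ge4C_1$, and then $\eps_2$ with $C_1L\eps_2^\gamma\le1/4$. This fixes $h$ and proves \eqref{rec}.
\end{proof}

\subsection{A subcritical mass bound}

\begin{lema}\label{l:sub}
Let $\beta=\frac12\min\{N,\sigma\}$. If $T\ge2\tau$, then $\int_{B_r(x)}u(T)\le Cr^{N-\beta}$ for all $x\in\Omega$ and $r\le1$.
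\end{lema}
\begin{proof}
Let $z=(T,x)$ and $r\le r_0:=\sqrt\tau/4$. For parameters $L\ge8$ and $\eps\le\eps_0$, put $\rho=r/L$ and
$$R_r=(T-4r^2,T-\rho^2)\times B_{2r}(x).$$
Call $r$ \emph{good} if $\nu(R_r)\le\eps\rho^N$.

Let $r$ be good. Cover $Q_r(z)\cap\{t<T\}$ by cylinders $Q_\rho(z_i)$, where the $z_i$ form a maximal $\rho$-separated subset. If $t_i\le T-17\rho^2$, then $Q_{4\rho}(z_i)\subset R_r$. By Lemma \ref{l:ratio} and \eqref{crit}, Lemma \ref{l:key} applies with $K=C$ and $\delta=\eps$, and gives $F(z_i,\rho)\le C\eps^\gamma\rho^{-1}U(z_i,4\rho)$. For the other indices we use Lemma \ref{l:ratio}; their cylinders $Q_{8\rho}(z_i)$ lie in a time slab of length $145\rho^2$. Since $b=0$ after $T$,
$$F(z,r)\le C(L\eps^\gamma+L^{-1})\,r\,m(z,2r).$$
Lemma \ref{l:trans} now gives
\begin{equation}\label{decay}
m(z,\theta r)\le C\big[\theta^N+\theta^{-1}(L\eps^\gamma+L^{-1})\big]m(z,2r)\le(\theta/2)^{N-\beta}m(z,2r),
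\end{equation}
provided we fix $\theta$ small, then $L$ large, and then $\eps$ small.

Let $r_j=(\theta/2)^jr_0$. We have $\G(z,\cdot)\ge c_Lr_j^{-N}$ on $R_{r_j}$, and each point lies in at most $1+\log_2(2L)$ of these sets. Hence
$$\sum_jr_j^{-N}\nu(R_{r_j})\le C\,\G\nu(z)\le C.$$
So at most $C$ of the radii $r_j$ fail to be good. For these we use $m(z,2r_{j+1})\le m(z,2r_j)$, and for the others \eqref{decay}. It follows that $m(z,2r_j)\le Cr_j^{N-\beta}$ for all $j$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t:apriori}}

The constants do not depend on $T$, so Lemma \ref{l:sub} holds at every time in $[2\tau,T_{\max})$. By \eqref{gauss},
\begin{equation}\label{smooth}
\|P_{r^2}u(t)\|_{L^\infty}\le Cr^{-\beta}\qquad(2\tau\le t<T_{\max},\ r\le1).
\end{equation}
Let $\varrho(t)=\min\{1,\sqrt{t-2\tau}\}$, and let $H=\max_{[2\tau,T]}\varrho(t)^\sigma\|u(t)\|_{L^\infty}$ be attained at $t_1$. We claim that $H\le C$, and may assume $H\ge2^\sigma$. Then
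$$R:=\|u(t_1)\|_{L^\infty}^{-1/\sigma}\le\varrho(t_1)/2.$$
On $[t_1-2R^2,t_1]$ we have $\varrho\ge\varrho(t_1)/\sqrt2$, hence $u\le CR^{-\sigma}$ and $\mu\le CR^{-2}$. Formula \eqref{duh} for $v$, over intervals of length $R^2$, gives $|\nabla v|\le C/R$ on $[t_1-R^2,t_1]$.

Let $0<\theta\le1$. Formula \eqref{duh} for $u$, started at $t_1-\theta^2R^2$, together with \eqref{smooth}, yields
$$R^{-\sigma}\le C(\theta R)^{-\beta}+C\theta R^{-\sigma}.$$
Taking $\theta$ small gives $R^{\beta-\sigma}\le C$. As $\beta<\sigma$, we get $H\le R^{-\sigma}\le C$. Thus $u\le C$ for $t\ge3\tau$, and \eqref{duh} bounds $\nabla v$ for $t\ge4\tau$. \qed

\section{Proof of Theorems \ref{t:main} and \ref{t:tensor}}\label{s:proof}

The hypotheses of either theorem imply \eqref{range}. For regular data, apply Theorem \ref{t:apriori} with $4\tau<T_{\max}$. It shows that $u$ and $\nabla v$ are bounded on $[0,T_{\max})$. Lemma \ref{l:local} then gives $T_{\max}=\infty$ and (c). Since $\tau$ is now arbitrary, (a) follows as well.

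\subsection{General data and passage to the limit}

The data $u_j^0=P_{1/j}u^0$ and $v_j^0=P_{1/j}v^0$ are regular and obey the same bound $M$. The corresponding solutions satisfy (a) uniformly in $j$. By linear theory, $u_j$, $v_j$ and $\nabla v_j$ are bounded in H\"older norms on compact subsets of $(0,\infty)\times\overline\Omega$. Along a subsequence they converge locally uniformly. The limit $(u,v)$ has the right mass, satisfies $0\le v\le\|v^0\|_{L^\infty}$ and (a), and is a bounded solution starting from every positive time. If $S=I$, it is classical, as in Lemma \ref{l:local}.

It remains to show that the initial data are attained. Fix $t\le1$ and $\varphi\in C_c^\infty(\Omega)$. Put $W=\G^*(\nu_j\one_{(0,t)})$ and $\psi(t')=\exp(P_{t-t'}\varphi-W(t'))$. Then
$$\mathcal L\psi=\psi\big(\nu_j+|\nabla\log\psi|^2+b_j\cdot\nabla\log\psi\big)\ge\mu_j\psi,$$
and \eqref{dual} gives
\begin{equation}\label{init}
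\int_\Omega u_j^0e^{P_t\varphi-W(0)}+\int_0^t\!\!\int_\Omega u_j\mu_j\psi\le\int_\Omega u_j(t)e^\varphi .
\end{equation}

First take $t=1$ and $\varphi=0$. By \eqref{init} and Lemma \ref{l:pot},
$$\int_0^1\!\!\int_\Omega\mu_j\log_+u_j\le\int_0^1\!\!\int_\Omega\mu_j(W+u_je^{-W})\le C.$$
Splitting at $u_j=\lambda>1$, we get $\int_0^t\!\int_\Omega\mu_j\le Ct\lambda^s+C/\log\lambda$. So this integral tends to zero as $t\to0$, uniformly in $j$. By \eqref{duh}, the same is true of
$$\|v_j(t)-v_j^0\|_{L^1}\le\|P_tv^0-v^0\|_{L^1}+\int_0^t\!\!\int_\Omega\mu_j .$$
Hence $v(t)\to v^0$ in $L^1$. Testing the $v_j$-equation by $v_j$ also gives $\int_0^t\!\int_\Omega|\nabla v_j|^2\le M\|v_j(t)-v_j^0\|_{L^1}$.

Return now to general $t$. We have just shown that $\|W(0)\|_{L^1}=\int_0^t\!\int_\Omega\nu_j\to0$ as $t\to0$, uniformly in $j$. The $u_j^0$ are uniformly integrable, so
$$\omega(t):=\sup_j\int_\Omega u_j^0(1-e^{-W(0)})\to0 .$$
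In \eqref{init} take $\varphi=\eps\phi$, with $|\phi|\le1$ and $0<\eps\le1$. We use $1+y\le e^y\le1+y+y^2$ for $|y|\le1$, together with conservation of mass, and take the supremum over $\phi$. This gives
$$\|u_j(t)-P_tu_j^0\|_{L^1}\le M\eps+2\omega(t)/\eps .$$
Letting $j\to\infty$, then $t\to0$, and then $\eps\to0$ shows that $u(t)\to u^0$ in $L^1$.

\subsection{Exponential convergence}

Here the constants may also depend on $u^*>0$. For $t\ge1$ we have $u\le C$, so the set $\{u(t)\ge u^*/2\}$ has measure at least $c$. Poincar\'e's inequality therefore gives $\|v\|_{H^1}^2\le C\int_\Omega(|\nabla v|^2+u^sv^2)$. Testing the equations by $v$ and by $u-u^*$, we obtain
$$\frac d{dt}\|v\|_{L^2}^2+c\|v\|_{H^1}^2\le0,\qquad\frac d{dt}\|u-u^*\|_{L^2}^2+c\|u-u^*\|_{L^2}^2\le C\|\nabla v\|_{L^2}^2 .$$
Adding a large multiple of the first inequality to the second shows that both $L^2$ norms decay exponentially. Finally, \eqref{gauss} and \eqref{duh} give, for $t\ge1$,
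\begin{gather*}
\|v(t+1)\|_{L^\infty}\le C\|v(t)\|_{L^2},\qquad\|\nabla v(t+1)\|_{L^\infty}\le C\|v(t)\|_{L^\infty},\\
\|u(t+1)-u^*\|_{L^\infty}\le C\|u(t)-u^*\|_{L^2}+C\sup_{[t,t+1]}\|\nabla v\|_{L^\infty}.
\end{gather*}
This proves (b), and with it both theorems. \qed

\end{document}
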